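\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\noindent}

\begin{document}

\title[Extending a second order term]
{Extending a second order term to a tangential star product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Gammella asserts that, on the dual of a nilpotent Lie algebra,
every admissible second order term extends to a tangential and well graded
star product. We show that this is false with the definitions as printed,
and that the even order step of the original proof is invalid. We give
short proofs of the conclusion in two cases. We neither prove nor refute
the general statement obtained by repairing the definitions.
\end{abstract}

\bigskip
\centerline{\bf Introduction}
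\medskip

A star product on a Poisson manifold [2] is an associative deformation
$$u\ast v=uv+\nu\{u,v\}+\sum_{n\geq2}\nu^nC_n(u,v)$$
of the product of functions. Star products always exist [10], and on a
regular Poisson manifold they can be chosen tangent to the symplectic
leaves [11]. The dual of a Lie algebra $\g$ is not regular, and there a
tangential star product with differential cochains need not exist [4].
Tangential products have been constructed when $S(\g)$ is free over its
invariants [1], and for special nilpotent Lie algebras [3].

For nilpotent $\g$, Theorem 10 of Gammella [6] states that the second order
decides the question. In the terminology recalled in Section 1, it reads as
follows.

\medskip\noindent
(G) {\sl Every admissible $C_2$ is the second order term of a tangential,
well graded star product of $S(\g)$, which can be taken differential if
$C_2$ is differential.}
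\medskip

Our aim was a simpler proof of (G). {\bf We do not obtain a proof of (G) at
full strength}, and as printed it has none: Proposition 9 is a
counterexample of dimension $8$. That example depends on the way in which
[6] defines correctness for non-differential operators, and on the freedom
it leaves in the choice of coordinates. The definition is easily repaired.
However, the argument of [6] for the tangentiality of $C_4,C_6,\ldots$ is
invalid with either definition (Remark 6), so it does not prove the repaired
statement.

We prove (G), with either definition, in two cases.
\begin{itemize}
\item $C_2$ has order at most $2$ in each argument, and the singular set of
$\g^\ast$ has codimension at least $2$. Without the codimension hypothesis
we still obtain a star product, with poles along the singular hypersurface
only (Theorem 7).
\item $C_2$ is arbitrary, and $\g$ belongs to a class of $3$-step algebras
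containing $\g_{54}$, the algebra to which [6] applies its theorem
(Theorem 8). Here the star product is given by a closed formula.
\end{itemize}
Neither proof uses the results of [6] or its induction on principal parts.

The first proof combines two known ideas. A second order term of order at
most $2$ determines a connection; this goes back to Lichnerowicz, see Gutt
and Rawnsley [9, Proposition 3.1]. A connection gives a contracting homotopy
for differential Hochschild cochains; see Dippell, Esposito, Schnitzer and
Waldmann [5]. We prove the forms we need, keeping track of degrees and
denominators. The second proof compares the Moyal product with the Gutt
product [8].

Section 1 fixes the definitions and Section 2 solves the cohomological
equations. Section 3 contains the two theorems. In the last section we treat
$\g_{54}$ and give the counterexample.

\medskip{\bf Notation:} $\g$ is a real nilpotent Lie algebra, with basis
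$(x_i)$. We write $A=S(\g)$ for the algebra of polynomials on $\g^\ast$ and
$I$ for its invariants. The fraction fields of $A$ and $I$ are $L$ and $K$,
and $B=K\cdot A$. The generic coadjoint orbits have dimension $2d$.

\section{Tangential and correct operators}

As in [6, \S1] (see also [1, 13]), fix a {\sl canonical system}
$(p,q,\lambda)$. The $\lambda_k$ are invariant polynomials generating $K$.
The $p_i,q_i$ $(1\leq i\leq d)$ are rational functions with
$\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. Together they
identify an invariant Zariski open subset of $\g^\ast$ with a product
$U\times\R^{2d}$. Moreover $B=K[p,q]$, and every element of $\g$ has degree
at most $1$ in $p$. We write $\|u\|$ for the degree in $p$ of $u\in B$, with
$\|0\|=-\infty$.

\head{Definition 1.}
{\sl A multilinear operator on $A$ is tangential if it vanishes on constants
and is $I$-linear in each argument. It is homogeneous of degree $-n$ if it
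lowers the total polynomial degree by $n$.}
\medskip

Tangential operators and differential operators both extend to $B$. Every
multilinear operator on $A$ is a locally finite sum $C=\sum_NC^{(N)}$, where
$C^{(N)}$ collects the terms of total order $N$ in the $\p/\p x_i$, the
coefficients being written on the left.

\head{Definition 2.}
{\sl A tangential or differential operator $C$ is correct of degree $-n$ if
$$\|C(u_1,\ldots,u_s)\|\leq\|u_1\|+\cdots+\|u_s\|-n\qquad(u_i\in B).$$
It is termwise correct of degree $-n$ if every $C^{(N)}$ is correct of
degree $-n$.}
\medskip

For tangential operators the second property implies the first. In
[6, Definition 5], ``correct'' has our meaning for differential operators,
but means termwise correct for non-differential ones. We call this the
{\sl printed convention}. The repair mentioned above consists in using the
first property throughout, and we do so unless we say otherwise.

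A $K$-linear operator on $B$ is a locally finite sum
$\sum c_{\alpha\beta}\p_p^\alpha\p_q^\beta$, and its coefficients are
obtained by applying to $1$ its iterated commutators with the $p_i,q_i$.
Hence it is correct of degree $-n$ if and only if
\begin{equation}\label{coef}
\|c_{\alpha\beta}\|\leq|\alpha|-n\quad\hbox{for all }\alpha,\beta .
\end{equation}
The same holds with several arguments.

Let $\delta$ be the Hochschild coboundary and $C_1=\{\,,\}$. Associativity
at order $n$ is the equation $\delta C_n=E_n$, where
$$E_n(u,v,w)=\sum_{0<r<n}
\big(C_r(C_{n-r}(u,v),w)-C_r(u,C_{n-r}(v,w))\big).$$
If the equations of lower order hold, then $\delta E_n=0$ [7].

\head{Definition 3.}
{\sl Our star products satisfy $C_n(v,u)=(-1)^nC_n(u,v)$ and $C_n(1,v)=0$
for $n\geq1$. Such a product is tangential if these $C_n$ are, and well
graded if each $C_n$ is homogeneous and correct of degree $-n$. An operator
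$C_2$ on $A$ is admissible if it is symmetric, tangential, homogeneous and
correct of degree $-2$, and $\delta C_2=E_2$.}
\medskip

The Moyal product $\ast_M$ on $B$ is the exponential of
$\nu\sum_i(\p_{p_i}\otimes\p_{q_i}-\p_{q_i}\otimes\p_{p_i})$, followed by
multiplication. Its terms $M_n$, $n\geq1$, are tangential and correct of
degree $-n$, but in general they do not preserve $A$.

For a series of operators $\Phi=1+\nu^2T+\cdots$, even in $\nu$ and fixing
$1$, put $u\ast^\Phi v=\Phi^{-1}(\Phi u\ast\Phi v)$. The terms of order $2$
and $3$ of $\ast^\Phi$ are
\begin{equation}\label{conj}
C_2+\delta T\qquad\hbox{and}\qquad
C_3(u,v)+\{Tu,v\}+\{u,Tv\}-T\{u,v\},
\end{equation}
where $\delta T(u,v)=u\,Tv-T(uv)+v\,Tu$.

\section{Tangential primitives}

\head{Lemma 4.}
{\sl Let $C$ be a symmetric tangential $2$-cocycle on $B$, correct of degree
$-2$. Then $C=\delta R$ with $R$ tangential and correct of degree $-2$. If
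$C$ is differential, so is $R$.}

{\sl Proof:} The product $uv+\epsilon C(u,v)$ on $B[\epsilon]/(\epsilon^2)$
is commutative, associative and $K[\epsilon]$-bilinear. So there is an
algebra homomorphism $1-\epsilon R$ from the ordinary product to this one,
$K[\epsilon]$-linear and fixing the generators $p_i,q_i$. This means
$\delta R=C$. For a generator $f$ we get $R(fu)=fRu-C(f,u)$. Correctness
follows by induction on monomials. If $C$ is differential, the commutators
$[R,f]$ have finite order, and hence so has $R$. \qed
\medskip

For a set $S$ of $2d$ indices, let $P_S$ be the Pfaffian of
$(\{x_i,x_j\})_{i,j\in S}$. The greatest common divisor $\theta$ of the
$P_S$ is the fundamental semi-invariant of $\g$; see [12]. It is constant
exactly when the singular set of the complexified dual has codimension at
least $2$. Since $A$ is factorial,
\begin{equation}\label{inter}
\bigcap_{P_S\neq0}A[1/P_S]=A[1/\theta].
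\end{equation}

By a {\sl chart} we mean one of the following rings $\mathcal R$, with its
coordinates $f_1,\ldots,f_{2d}$: the ring $B$ with $(p,q)$, or a ring
$A[1/P_S]$ with $(x_i)_{i\in S}$. In each chart the matrix $(\{f_i,f_j\})$
is invertible over $\mathcal R$. Therefore the $df_i$ form a basis of the
space $\Omega$ of differentials of $L$ over $K$. The dual derivations are
$\mathcal R$-linear combinations of the fields $X_{f_j}=\{f_j,\cdot\}$, and
they preserve $\mathcal R$.

Call a cochain on $L$ {\sl good of degree $-n$} if it is differential,
tangential, preserves every chart, and is homogeneous and correct of degree
$-n$.

\head{Proposition 5.}
{\sl Suppose that there is an admissible $C_2$ of order at most $2$ in each
argument. Let $E$ be a $3$-cocycle which is good of degree $-n$, with
$n\geq3$. If $n=3$, assume that $E(u,v,w)=E(w,v,u)$. Then $E=\delta C$ with
$C$ good of degree $-n$.}

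{\sl Proof:} 1) {\sl The connection.} The expression
$$C_2(u,vw)-vC_2(u,w)-wC_2(u,v)$$
is a symmetric $K$-biderivation in $(v,w)$. It is therefore the value on
$(X_v,X_w)$ of a symmetric form $H(u)\in S^2\Omega$.

For $M_2$ in place of $C_2$, this form is the ordinary Hessian of $u$ in
$(p,q)$. The cocycle $C_2-M_2$ has no term of type $(2,2)$, since such terms
are the only source of terms of type $(1,1,2)$ in its coboundary. So $H(u)$
differs from the ordinary Hessian by a derivation in $u$. Consequently there
is a unique derivation $D$ of the symmetric algebra $S_L(\Omega)$ with
$$Du=du,\qquad D(du)=H(u)\qquad(u\in L).$$

In every chart, $D$ preserves $\mathcal R[df_1,\ldots,df_{2d}]$, because
$C_2$ preserves $\mathcal R$. It commutes with the dilations of $\g^\ast$,
because $C_1$ and $C_2$ are homogeneous of degrees $-1$ and $-2$. Finally,
put $\|dp_i\|=1$ and $\|dq_i\|=0$. We have $X_{p_i}=\p_{q_i}$ and
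$X_{q_i}=-\p_{p_i}$, so correctness of $C_2$ gives $\|H(u)\|\leq\|u\|$. Thus
$D$ does not raise $\|\cdot\|$ on $B[dp,dq]$.

\smallskip
2) {\sl Symbols.} The map $J=\exp D$ is an algebra homomorphism from $L$ to
the completion of $S_L(\Omega)$, and $Ju=u+du+\cdots$. Let $c$ be an
$L$-multilinear form on $S_L(\Omega)$ which vanishes when an argument is $1$
or has sufficiently high degree. Then
$$C(u_1,\ldots,u_s)=c(Ju_1,\ldots,Ju_s)$$
is a differential tangential cochain.

In any chart, $Jf_i-f_i$ equals $df_i$ up to terms of higher order. By
successive substitution, every monomial $m$ in the $df_i$ is, modulo terms
of arbitrarily high order, a finite sum $\sum b_jJu_j$ with
$b_j,u_j\in\mathcal R$. In the chart $B$ this sum satisfies
$\|b_j\|+\|u_j\|\leq\|m\|$. It follows that $c\mapsto C$ is injective. It is
then bijective, by comparing dimensions over $L$ in each order. It also
follows that:
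\begin{itemize}
\item $C$ preserves $\mathcal R$ if and only if $c$ takes values in
$\mathcal R$ on monomials in the $df_i$;
\item $C$ is correct of degree $-n$ if and only if, moreover,
$\|c(m_1,\ldots,m_s)\|\leq\sum\|m_i\|-n$ on monomials in $dp,dq$.
\end{itemize}
Since $J$ is multiplicative, $\delta$ corresponds to the Hochschild
coboundary of $S_L(\Omega)$ with values in $L=S_L(\Omega)/(\Omega)$.

\smallskip
3) {\sl The homotopy.} Consider the same complex of forms for $S(W)$, with
$W=\R^{2d}$ and values in $\R$. By the Koszul resolution its cohomology is
$\Lambda W^\ast$, the class of a cocycle being the alternation of its
restriction to $W\times\cdots\times W$. In each total degree the complex
consists of finite dimensional representations of $GL(W)$. By complete
reducibility there is an equivariant linear map $h$ from $3$-cochains to
$2$-cochains with $\delta he=e$ for every coboundary $e$.

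Extend $h$ to $L$ by means of a basis of $\Omega$. By equivariance, the
result does not depend on the basis. Hence it commutes with dilations and
preserves the ring of coefficients in every chart. It also commutes with the
rescaling of the $dp_i$, so it preserves the inequalities in 2). Thus $h$
takes symbols of good cochains to symbols of good cochains of the same
degree.

Let $e$ be the symbol of $E$. If $n\geq4$, correctness forces $e$ to vanish
on $\Omega\times\Omega\times\Omega$. If $n=3$, its alternation vanishes by
the assumed symmetry. So $e$ is a coboundary, and the cochain with symbol
$he$ is the required $C$. \qed

\head{Remark 6.}
{\sl The primitive has to be chosen.} For even $n\geq4$, the proof of
[6, Theorem 10] takes a symmetric primitive of $E_n$ which vanishes on
constants and is homogeneous and correct. It then infers from these
properties alone that the primitive is tangential. This inference is false.
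In the Heisenberg algebra $[y,y']=z$, with $p=y$ and $q=y'/z$, put
$T=z\p_z\p_y^4$. The cocycle $\delta T$ is symmetric, vanishes on constants,
and is homogeneous and termwise correct of degree $-4$. Yet
$\delta T(z,y^4)=-24z\neq0$. Adding $\delta T$ to a tangential primitive of
$E_4$ preserves all the properties used and destroys tangentiality.

\section{Extension of the second order term}

\head{Theorem 7.}
{\sl Let $C_2$ be admissible and of order at most $2$ in each argument. Then
$C_2$ is the second order term of a differential, tangential and well graded
star product of $S(\g)[1/\theta]$. In particular, if $\theta$ is constant,
{\rm (G)} holds for $C_2$.}

{\sl Proof:} Suppose that $C_1,\ldots,C_{n-1}$ have been found, $n\geq3$,
each $C_k$ being good of degree $-k$ and of parity $(-1)^k$. The cocycle
$E_n$ is then good of degree $-n$, and
$$E_n(w,v,u)=(-1)^{n+1}E_n(u,v,w).$$
Proposition 5 gives a good $C$ with $\delta C=E_n$. By the last identity,
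$$C_n(u,v)=\tfrac12\big(C(u,v)+(-1)^nC(v,u)\big)$$
is also a solution, and it has the right parity. Every $C_n$ preserves
$A[1/\theta]$ by \eqref{inter}. All these cochains are differential, so the
two conventions on correctness agree for them. \qed
\medskip

The second theorem puts no restriction on $C_2$.

\head{Theorem 8.}
{\sl Let $\mathfrak z$ be the center of $\g$. Suppose that $\g$ has an
abelian ideal $\mathfrak a\supset[\g,\g]+\mathfrak z$ such that
$[\g,\mathfrak a]\subset\mathfrak z$ and $K[q]=K[\mathfrak a]$. Then
{\rm (G)} holds for $\g$, with either convention on correctness.}

{\sl Proof:} 1) {\sl Coordinates.} Write
$\g=\mathfrak y\oplus\mathfrak w\oplus\mathfrak z$ with
$\mathfrak a=\mathfrak w\oplus\mathfrak z$. Let $\F$ be the fraction field of
$S(\mathfrak z)$ and $A'=\F\cdot A$. The bracket pairs $\mathfrak y$ with
$\mathfrak w$, with values in $\F$. Choose $\F$-bases $(y_i)$ and $(w_j)$ of
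$\F\mathfrak y$ and $\F\mathfrak w$ such that $\{y_i,w_i\}=1$ for $i\leq r$
and all the other $\{y_i,w_j\}$ vanish. Then $K[\mathfrak a]$ is the
polynomial ring $K[w_1,\ldots,w_r]$, so $r=d$.

Put $\p_i=\p/\p w_i$ for $i\leq d$, and $\p_i=0$ for $i>d$. The brackets
$\{y_i,y_j\}$ are affine in $w$. By the Jacobi identity and the Poincar\'e
lemma, there are $b_i\in\F[w]$ of degree at most $2$ such that
$$\{y_i,y_j\}=\p_ib_j-\p_jb_i\qquad\hbox{whenever }\min(i,j)\leq d.$$
The functions $y_i-b_i$ and $w_i$, $i\leq d$, satisfy the canonical
relations. The remaining $y_j-b_j$ and $w_j$ commute with them, so they lie
in $K$, and they generate $K$ over $\F$.

Now $\|u\|\leq k$ holds exactly when all $(k+1)$-fold brackets of $u$ with
elements of $K[q]$ vanish. So $\|\cdot\|$ is unchanged if we take
$p_i=y_i-b_i$ and $q_i=w_i$ as coordinates, which we now do. Then
\begin{equation}\label{der}
\p_{p_i}=\p_{y_i},\qquad \p_{q_i}=\p_{w_i}+\sum_j(\p_ib_j)\,\p_{y_j}.
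\end{equation}

2) {\sl The Gutt product.} Each $X\in\g$ has the form $a\cdot p+b(q)$, where
$b$ has degree at most $2$, and $a$ and the Hessian $b''$ have entries in
$\F$. The cubic form $\psi(X)=\frac16b''(a,a)$ depends only on $X$ modulo
$\mathfrak a$. Regard it as a polynomial $\psi$ in the $\p_{y_i}$ with
coefficients in $\F$, so that $\psi e^X=\psi(X)e^X$. For a polynomial $f$ in
one variable,
$$X\ast_Mf(X)=Xf(X)+3\nu^2\psi(X)f''(X).$$
Hence the $\ast_M$-exponential of $X$ is $e^{\nu^2\psi}e^X$. Also
$X\ast_MY-Y\ast_MX=2\nu\{X,Y\}$ for $X,Y\in\g$. Thus $e^{\nu^2\psi}$ is the
symmetrization map for $\ast_M$, and
$$\ast_G=\ast_M^{\exp(\nu^2\psi)}$$
is the product of the enveloping algebra transported by symmetrization, that
is, the Gutt product [8]. In particular $\ast_G$ preserves $A$, and its term
of order $n$ is homogeneous of degree $-n$.

\smallskip
3) {\sl The second order.} By Lemma 4, $C_2=M_2+\delta R$ with $R$
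tangential and correct of degree $-2$. Put $T=R-\psi$. This operator kills
$1$ and $\g$. By \eqref{conj}, $\delta T$ is the difference between $C_2$
and the second order term of $\ast_G$. Induction on monomials shows that $T$
preserves $A$ and is homogeneous of degree $-2$. So $R$ preserves $A'$, and
by \eqref{coef}
$$R=\sum_{|\alpha|\geq2}c_{\alpha\beta}\,\p_p^\alpha\p_q^\beta,
\qquad c_{\alpha\beta}\in A'.$$

Expand any $\F$-linear operator $Q$ on $A'$ in the $\p_{y_i},\p_{w_j}$, and
let $Q^0$ be obtained by setting $y=0$ in its coefficients. Then
$\psi^0=\psi$, and $T^0$ preserves $A$ and is homogeneous of degree $-2$.
The coefficients in \eqref{der} do not involve $y$, so
$$T^0+\psi=R^0=\sum_{|\alpha|\geq2}
c_{\alpha\beta}|_{y=0}\;\p_p^\alpha\p_q^\beta .$$
Hence $R^0$ is tangential and correct of degree $-2$. Moreover $T^0$
commutes with $\F$ and with the $\p_{y_i}$, and therefore with $\psi$.

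\smallskip
4) {\sl The star product.} We may now write
$$\Phi:=e^{\nu^2R^0}e^{\nu^2(R-R^0)}=e^{\nu^2\psi}\,\Psi,
\qquad\Psi:=e^{\nu^2T^0}e^{\nu^2(T-T^0)},$$
and define
$$\ast\;=\;\ast_M^\Phi\;=\;\ast_G^\Psi .$$
The first expression shows that $\ast$ is tangential, that its terms are
correct, and that its second order term is $M_2+\delta R=C_2$. The second
shows that its terms preserve $A$ and are homogeneous. If $C_2$ is
differential, so are $R$ and $R^0$, and hence so is $\ast$.

It remains to treat the printed convention. Expand a term $C_n$ as in
\eqref{coef}, substitute \eqref{der}, and move the coefficients to the left.
No $\p_{y_j}$, and no $\p_{w_i}$ with $i\leq d$, raises $\|\cdot\|$ on $B$.
The new coefficients have degree $0$ in $p$, and the original factors $\p_p$
remain. So every monomial in the result is correct of degree $-n$. No
derivative along $\mathfrak z$ occurs, so grouping these monomials by order
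gives the $C_n^{(N)}$. Thus $C_n$ is termwise correct. \qed

\section{An application and a counterexample}

Let $\g_{54}$ be given by $[x_5,x_4]=x_3$, $[x_5,x_3]=x_2$ and
$[x_4,x_3]=x_1$. The field $K$ is generated by $x_1$, $x_2$ and
$\Delta=\frac12x_3^2+x_1x_5-x_2x_4$. With $p=x_4$ and $q=x_3/x_1$, Theorem 8
applies to $\mathfrak a=\langle x_1,x_2,x_3\rangle$. Put
$\ell=x_1\p_4+x_2\p_5=x_1\p_p$. Then $\psi=-\ell^2\p_5/(6x_1)$, and
$[\psi,\Delta]=-\ell^2/6$.

Let $\tau$ act on the variable $x_3$ by
$\tau x_3^k=2\lfloor k/2\rfloor x_3^{k-2}$, so that $[\tau,\Delta]=1$. The
operator $T=\tau\ell^2/6$ is the one given as a series in [6, \S4]. The sum
$R=T+\psi$ commutes with $x_1$, $x_2$ and $\Delta$. It agrees with $T$ on
the monomials $p^jq^k$, so it is correct of degree $-2$. Since $T^0=T$,
$$u\ast v=e^{-\nu^2T}\big(e^{\nu^2T}u\ast_Ge^{\nu^2T}v\big)$$
is a tangential, well graded star product of $S(\g_{54})$.

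\medskip
We turn to the counterexample. Let $\g$ have basis
$x,v_0,v_1,v_2,v_3,y,y',z$ and nonzero brackets
$$[x,v_i]=v_{i-1}\quad(i=1,2,3),\qquad[y,y']=z.$$
Put
$$\lambda=(z,\ v_0,\ 2v_0v_2-v_1^2,\ 3v_0^2v_3-3v_0v_1v_2+v_1^3),
\qquad\mu=\lambda_4/(3v_0^3),$$
$$p_1=x,\qquad q_1=v_1/v_0,\qquad p_2=y,\qquad q_2=(y'+\mu y)/z.$$
We have $v_i\in K[q_1]$ and $y'=zq_2-\mu p_2$. So $(p,q,\lambda)$ is a
canonical system on $\{v_0z\neq0\}$, with all the properties listed in
[6, \S1].

\head{Proposition 9.}
{\sl With the printed convention, {\rm (G)} is false for this Lie algebra
and this canonical system.}

{\sl Proof:} Put $\rho_k=\sum_{i\geq k}v_{i-k}\p_{v_i}$ for $k=1,2,3$. Then
$\rho_k$ is the first order part of $\rho_1^k$, and
$$\rho_1\mu=\rho_2\mu=0,\qquad\rho_3\mu=1.$$
Thus $\rho_1=\p_{q_1}$, the derivation $\rho_2$ kills all the $p_i,q_i$ and
preserves $K$, and $\rho_3q_2=p_2/z$.

The Moyal product is the exponential of
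$\nu(\p_x\wedge\rho_1+z\,\p_y\wedge\p_{y'})$. It therefore preserves $A$,
and $M_n$ is homogeneous of degree $-n$. The operator $M_2$ has components
of orders $3$ and $4$ only, and
$$M_2^{(3)}(u,v)=\tfrac12\big(\p_x^2u\,\rho_2v+\rho_2u\,\p_x^2v\big).$$
This component is correct of degree $-2$, hence so is
$M_2^{(4)}=M_2-M_2^{(3)}$. On the other hand,
$$M_3^{(4)}(u,v)=\tfrac16\big(\p_x^3u\,\rho_3v-\rho_3u\,\p_x^3v\big).$$
This component is not correct of degree $-3$, since
$M_3^{(4)}(p_1^3,q_2)=p_2/z$ has degree $1$ in $p$.

Now put
$$R=\sum_{N\geq5}z^{N-2}\p_x^N,\qquad C_2=M_2+\delta R.$$
The operator $R$ is tangential and homogeneous of degree $-2$. For $N\geq5$,
the component $C_2^{(N)}=z^{N-2}\delta(\p_x^N)$ is correct of degree $-N$.
So $C_2$ is termwise correct, and it is admissible in the printed
convention.

The product $\ast_M^{1+\nu^2R}$ has second order term $C_2$, and by
\eqref{conj} its third order term is
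$$C_3(u,v)=M_3(u,v)+\{Ru,v\}+\{u,Rv\}-R\{u,v\}.$$
The $N$th term of $R$ contributes a nonzero operator all of whose terms have
order $N+2\geq7$. So $C_3$ is not differential, and $C_3^{(4)}=M_3^{(4)}$ is
not correct.

Finally, $C_3$ is the only possible third order term. Any other differs from
it by a skew-symmetric Hochschild $2$-cocycle, which is a biderivation. A
biderivation that is homogeneous of degree $-3$ vanishes on $\g\times\g$,
and so is zero. \qed

\head{Remark 10.}
If termwise correctness is required of differential operators too, then
$M_2$ itself is a counterexample. On the other hand, the products appearing
in this proof are well graded in the sense of Definitions 2 and 3. So
Proposition 9 does not refute the repaired form of (G). Nor does it refute a
version of (G) restricted to specially chosen canonical systems. Outside the
cases covered by Theorems 7 and 8, we have no proof of either version, and
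by Remark 6 the argument of [6] does not provide one.

\bigskip
\centerline{\bf References}
\smallskip

\noindent
1. Arnal, D., Cahen, M. and Gutt, S.: Deformations on coadjoint orbits,
{\sl J. Geom. Phys.} {\bf 3} (1986), 327--351.

\noindent
2. Bayen, F., Flato, M., Fronsdal, C., Lichnerowicz, A. and Sternheimer, D.:
Deformation theory and quantization, {\sl Ann. Phys.} {\bf 111} (1978),
61--151.

\noindent
3. Ben Amar, N.: Tangential deformations on the dual of nilpotent special
Lie algebras, {\sl Pacific J. Math.} {\bf 170} (1995), 297--318.

\noindent
4. Cahen, M., Gutt, S. and Rawnsley, J.: On tangential star products for the
coadjoint Poisson structure, {\sl Comm. Math. Phys.} {\bf 180} (1996),
99--108.

\noindent
5. Dippell, M., Esposito, C., Schnitzer, J. and Waldmann, S.: Global
homotopies for differential Hochschild cohomologies, arXiv:2410.15903.

\noindent
6. Gammella, A.: Tangential star products, arXiv:math/0207191.

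\noindent
7. Gerstenhaber, M.: On the deformation of rings and algebras,
{\sl Ann. of Math.} {\bf 79} (1964), 59--103.

\noindent
8. Gutt, S.: An explicit $\ast$-product on the cotangent bundle of a Lie
group, {\sl Lett. Math. Phys.} {\bf 7} (1983), 249--258.

\noindent
9. Gutt, S. and Rawnsley, J.: Natural star products on symplectic manifolds
and quantum moment maps, arXiv:math/0304498.

\noindent
10. Kontsevich, M.: Deformation quantization of Poisson manifolds, I,
arXiv:q-alg/9709040.

\noindent
11. Masmoudi, M.: Produits star sur les vari\'et\'es de Poisson, Th\`ese,
Universit\'e de Metz (1992).

\noindent
12. Ooms, A. I. and Van den Bergh, M.: A degree inequality for Lie algebras
with a regular Poisson semi-center, arXiv:0805.1342.

\noindent
13. Vergne, M.: La structure de Poisson sur l'alg\`ebre sym\'etrique d'une
alg\`ebre de Lie nilpotente, {\sl Bull. Soc. Math. France} {\bf 100} (1972),
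301--335.

\end{document}
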